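\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newenvironment{utheorem}{\par\medskip\noindent\textbf{Theorem}\,\,\em}{\rm\par\medskip}
\numberwithin{equation}{subsection}

\title{The spacing of a connected string of long thick and dominants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Every Teichm\"uller geodesic of large length $T$ carries a string of pairwise intersecting long, thick and dominant pieces with spacing at most $\log T-\log\log T+O(1)$. This is best possible in every Teichm\"uller space of complex dimension at least two. In particular, the bounded spacing asserted by Rees cannot always be achieved. For all but three surfaces we also find the sharp relation between the length of the geodesic, the spacing, and the areas of the pieces.
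\end{abstract}
\maketitle

\section{Introduction}

A Teichm\"uller geodesic can be studied through the subsurfaces in which it makes progress. In the theory of Rees \cite{R1} these are the \emph{long, thick and dominant} pieces, or ltd's. They are the flat cylinders of large modulus, and the subsurfaces which stay thick for a long time and have small boundary compared with their area. A parallel theory is due to Rafi \cite{Ra1,Ra2,Ra3}. Every sufficiently long geodesic segment contains an ltd. It is much less clear whether ltd's can be chosen all along a geodesic so that each one intersects the next. Such a sequence is called a \emph{string}. The main theorem of \cite[3.7]{R3} asserts that there is always a string with spacing bounded above, and areas bounded below, independently of the length of the geodesic.

We show that this assertion is false whenever the Teichm\"uller space has complex dimension at least two, and we prove the sharp statement which replaces it (Theorem \ref{main}). Suppose that a string is required to have spacing at most $G$ and areas at least $\delta$. Then one exists on every segment of length up to a constant times
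$$\frac{G}{\delta+e^{-G}},$$
and there is a segment of comparable length on which none exists. So the best spacing for segments of length $T$ is $\log T-\log\log T+O(1)$, even if nothing is required of the areas. The only case in which we do not prove sharpness is $\delta>e^{-G}$ on the five-punctured sphere and on the tori with two or three punctures. There is also a statement which is independent of the length: some string visits all but a proportion $O(\delta+e^{-G})$ of the consecutive blocks of length $G$.

The obstruction is easy to picture. Two sequences of flat cylinders, odd and even, run side by side along the geodesic. An odd and an even cylinder are disjoint unless their times are far apart, so a closely spaced string cannot change sides. Area can change sides, because it is carried across in small parallelograms which are never dominant. At first nearly all the area is odd, and the even side contains no ltd. After about $e^G$ small transfers the situation is reversed. A string would have to start odd and finish even. The existence proof shows that this slow loss of area is the only obstruction.

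The bounded string is used in Rees's approach \cite{R2} to the Ending Lamination Theorem. We have not examined whether the strings found here suffice for that purpose. The proof of that theorem in \cite{BCM} is independent of these matters.

The pattern of odd and even curves in our first example is that of Leininger, Lenzhen and Rafi \cite{LLR}, who follow Gabai \cite{Ga} and use it to construct non-uniquely ergodic foliations. Here the twists are tuned so that the two sides exchange their area completely. Recutting a slit torus in genus two is familiar from McMullen's work \cite{Mc}, and unequal areas also underlie Rafi's geodesics which fail to fellow travel \cite{Ra3}. The existence proof uses Gu\'eritaud's Delaunay cellulations \cite{Gu}, and Rees's idea of following a single point of the surface. It does not rely on any result of \cite{R3}.

\section{Teichm\"uller space and flat metrics.}

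\subsection{Loops and gaps}
Let $S$ be an oriented surface of genus $g$ with $b$ punctures, and suppose that $\xi=3g-3+b\ge1$. A \emph{loop} is a nontrivial nonperipheral simple closed curve, up to isotopy. A \emph{multicurve} is a possibly empty set of distinct disjoint loops, and its \emph{gaps} are the components of its complement. Its loops and gaps together are its \emph{pieces}. Two loops or gaps \emph{meet} unless they are distinct pieces of one multicurve. This is the essential intersection written $\alpha\cap\beta\ne\emptyset$ in \cite{R3}.

\subsection{Geodesics and lengths}\label{lengths}
A Teichm\"uller geodesic $(y_t)$ is given by a quadratic differential $q$ of area one on $y_0$. We identify all the surfaces $y_t$ with $S$ by the Teichm\"uller maps, and we identify segments of the geodesic with intervals of time. The flat metric at time $t$ is $e^{2t}dx^2+e^{-2t}dy^2$. Its area measure $\mu$ does not depend on $t$. Let $\Sigma$ be the set of punctures and zeros of $q$. Saddle connections have their ends in $\Sigma$, and flat cylinders are disjoint from $\Sigma$.

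For a loop $\gamma$, write $|\gamma|_t$, $\lambda_t(\gamma)$ and ${\rm Ext}_t(\gamma)$ for its flat, Poincar\'e and extremal lengths. We use the collar lemma, and the inequalities of Wolpert \cite{Wo} and Maskit \cite{Mk}:
$$\lambda_{t'}\le e^{2|t-t'|}\lambda_t,\qquad \lambda_t/\pi\le{\rm Ext}_t\le\tfrac12\lambda_te^{\lambda_t/2}.$$

\subsection{Flat regions}\label{regions}
For a loop $\alpha$, let $R(\alpha)$ be the maximal open flat cylinder homotopic to $\alpha$, and put $|\partial\alpha|_t=2|\alpha|_t$. For a gap $\alpha$, let $R(\alpha)$ be the open region enclosed by the flat geodesic representatives of its boundary, with the boundary cylinders left out. Let $|\partial\alpha|_t$ be the total flat length of that boundary, counted with multiplicity. See \cite[Section 3]{Ra1} for the construction. In both cases $R(\alpha)$ may be empty, and we put $a(\alpha)=\mu(R(\alpha))$.

The region $R(\alpha)$ is independent of $t$. Its frontier is a union of saddle connections of total length at most $|\partial\alpha|_t$. The regions of the pieces of a multicurve are disjoint and cover $S$ up to a null set, and enlarging the multicurve refines this partition. In particular,
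\begin{equation}\label{meet}
R(\alpha)\cap R(\beta)\neq\emptyset\quad\Longrightarrow\quad\alpha\text{ and }\beta\text{ meet.}
\end{equation}

\subsection{Three standard facts}\label{facts}
Until Section \ref{examples}, $N$ denotes a sufficiently large integer depending only on $S$.

(a) A flat disc with boundary of length $p$ has area at most $p^2/2\pi$, provided that all its cone angles are at least $2\pi$, except possibly for one equal to $\pi$. This is the isoperimetric inequality in nonpositive curvature, applied to a double cover if necessary.

(b) Let $d_\Sigma$ be the flat distance to $\Sigma$. The level set $\{d_\Sigma=\rho\}$ has length at most $N\rho$, and $\{d_\Sigma\le\rho\}$ has area at most $N\rho^2$. The Voronoi diagram of $\Sigma$ has boundedly many vertices and edges \cite{MS}. So $d_\Sigma$ has at most $N$ local maxima and at most $N$ critical values, these being its values at the vertices and its minima on the edges. Between critical values the level sets sweep out disjoint annuli.

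(c) Let $J$ be an embedded horizontal segment. The vertical segments which leave $J$, on either side, and stop on first returning to $J$, form at most $N$ disjoint open rectangles together with at most $N$ exceptional segments \cite{St}. We call the rectangles the \emph{bands over $J$}. Their ends tile both sides of $J$. The same holds with horizontal and vertical exchanged.

\begin{lemma}\label{short}
{\rm(i)} Suppose that a closed curve of length at most $p$ passes through a point $x$ with $d_\Sigma(x)>2p$. Then either it is the image of a closed curve in an immersed Euclidean disc, or it is homotopic to a nonsingular closed geodesic through $x$ of length at most $p$.

{\rm(ii)} Let $V$ be a subsurface isotopic to a gap $\omega$, or an annulus round a loop $\omega$. Suppose that each boundary curve of $V$ has length at most $p$. Then almost every $x\in V$ with $d_\Sigma(x)>2p$ lies in $R(\omega)$, or in $R(\gamma)$ for a boundary loop $\gamma$ of $\omega$.
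\end{lemma}
\begin{proof}
(i) The disc of radius $2p$ about a lift of $x$ to the universal cover is Euclidean. If the lifted curve does not close up, its deck transformation has the local form $z\mapsto\pm z+v$ with $|v|\le p$. The minus sign would give a fixed point. So the segment from $0$ to $v$ projects to the required geodesic.

(ii) The completed universal cover is CAT(0), so the points moved at most $p$ by a given deck transformation form a convex set. The straight homotopy from a lifted boundary curve to its geodesic representative stays in this set. By (i), a point $x$ with $d_\Sigma(x)>2p$ which is crossed by one of these homotopies lies in the corresponding cylinder. A point of $V$ which is not crossed stays on the inner side of every boundary curve, and so lies in $R(\omega)$.
\end{proof}

\section{Teichm\"uller geodesics: long thick and dominants, and strings.}

\subsection{The definition}
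Fix functions $\Delta:(0,\infty)\to(0,\infty)$ and $r,s:(0,\infty)\to(0,1]$, and constants $K_0\ge1$ and $\nu_0>0$. Let $\ell$ be a compact interval of time. The pair $(\alpha,\ell)$ is \emph{ltd} in either of the following cases.
\begin{itemize}
\item $\alpha$ is a loop, and $a(\alpha)\ge K_0|\alpha|_t^2$ for all $t\in\ell$.
\item $\alpha$ is a gap, $\ell$ has length $2\Delta(\nu)$ for some $\nu\ge\nu_0$, and for all $t\in\ell$ the following hold: the boundary loops of $\alpha$ have $\lambda_t\le r(\nu)$, all other loops in $\alpha$ have $\lambda_t\ge\nu$, and $|\partial\alpha|_t^2\le s(\nu)a(\alpha)$.
\end{itemize}
This is the definition of \cite[3.3]{R3}, where our $a$ is written $a'$. In place of $|\gamma|_t^2$, Rees uses the least area of an annulus of modulus one round $\gamma$. The two are comparable for short loops, so the difference amounts to changing the parameters by bounded factors. For every ltd we have
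\begin{equation}\label{dominant}
0<|\partial\alpha|_t^2\le4a(\alpha)\qquad(t\in\ell).
\end{equation}

Unless otherwise stated, $c$ and $C$ denote positive constants which depend only on $S$ and the parameters, and which may change from line to line.

The next lemma extends \cite[3.4]{R3} from subsurfaces to arbitrary sets of small perimeter. The growing neighbourhoods in its first step are used similarly in \cite[Section 4]{Ra1}, and the second step is Rees's pigeonhole argument.

\begin{lemma}\label{iso}
If $\nu_0$ is small enough, given $S$ and $(\Delta,r,s,K_0)$, there are $\eta,c,D>0$ with the following property. Let $W\subset S$ be a polygonal set of positive area whose perimeter $p$ at time $\tau$ satisfies $p^2\le\eta\mu(W)$. Then there is an ltd $(\alpha,\ell)$ with
$$\ell\subset[\tau-D,\tau+D],\qquad\mu(R(\alpha)\cap W)\ge c\mu(W),\qquad|\partial\alpha|_\tau\le e^D\sqrt{\mu(W)}.$$
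\end{lemma}
\begin{proof}
Take $\tau=0$ and rescale the metric so that $\mu(W)=1$. In this proof $c$ and $C$ depend only on $S$. The number $\eta$ is chosen last, and $o(1)$ denotes a quantity which tends uniformly to $0$ with $\eta$.

\emph{Step 1.} By \ref{facts}(b) there is an interval $[\rho_1,\rho_2]\subset[\eta^{1/3},\eta^{1/4}]$ which contains no critical value of $d_\Sigma$ and has $\rho_1/\rho_2=o(1)$. Divide the flat metric by $d_\Sigma$. Each annulus of $\{\rho_1<d_\Sigma<\rho_2\}$ then has height at least $\log(\rho_2/\rho_1)$ and area at most $N\log(\rho_2/\rho_1)$. So its modulus is at least $N^{-1}\log(\rho_2/\rho_1)$. Hence the nontrivial nonperipheral components of $\{d_\Sigma=\rho_1\}$ give a multicurve $\Gamma_0$ whose flat and Poincar\'e lengths are $o(1)$. Also by \ref{facts}(b), some component $V$ of $\{d_\Sigma>\rho_1\}$ has $\mu(V\cap W)\ge c$.

Decompose $\partial W$ into closed curves. Since $\rho_1>2p$, Lemma \ref{short}(i) applies to those which intersect $V$. Suppose that one of them gives a closed geodesic, lying in a cylinder $R(\gamma)$. The frontier of this cylinder is within $p$ of $\Sigma$, so $V\subset R(\gamma)$. Since $|\gamma|_0\le p$, the pair $(\gamma,[-1,1])$ is as required.

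Otherwise these curves bound chains of total area $o(1)$. Adding the chains to $W$ modulo $2$ gives a set whose boundary misses the connected set $V$. As $\mu(V\cap W)\ge c$, that set contains $V$, and so $\mu(V)\le1+o(1)$. By \ref{facts}(a), the trivial and peripheral boundary curves of $V$ bound discs and punctured discs of total area $o(1)$. Add these to $V$. We obtain a subsurface $V'$ of area at most $2$ which represents a piece $\omega$ of $\Gamma_0$.

\emph{Step 2.} Let $\nu_\xi$ be a Margulis constant. We choose $\nu_{\xi-1},\dots,\nu_0$ in turn. Write
$$\varepsilon_j=c_1\min\{\nu_j,r(\nu_j),s(\nu_j),1/K_0\},$$
where $c_1$ is small and depends only on $S$. We require
$$\nu_i\exp\big(2\Delta(\nu_{i+1})+\dots+2\Delta(\nu_\xi)\big)\le\varepsilon_j\qquad(i<j).$$
This is the smallness condition on $\nu_0$. Put $D=1+\sum_j\Delta(\nu_j)$ and $\tau_0=0$.

Given $\Gamma_j$ and $\tau_j$, let $\ell_j$ be the interval of length $2\Delta(\nu_j)$ centred at $\tau_j$. If some loop outside $\Gamma_j$ has Poincar\'e length less than $\nu_j$ at a time in $\ell_j$, call that time $\tau_{j+1}$ and add the loop to form $\Gamma_{j+1}$. Otherwise stop. For small $\eta$, Wolpert's inequality shows that all loops of $\Gamma_j$ have $\lambda_t\le\varepsilon_j$ throughout $\ell_j$. So each new loop is disjoint from the earlier ones, and the process stops at some $j\le\xi$.

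\emph{Step 3.} Apply Lemma \ref{short}(ii) to $V'$. It gives a piece $\alpha$ of $\Gamma_j$, lying in $\omega$ or in its boundary, with $\mu(R(\alpha)\cap W)\ge c$. Let $\gamma$ be a boundary loop of $\alpha$, or $\alpha$ itself if that is a loop, and let $t\in\ell_j$. If $\gamma\in\Gamma_0$ then $|\gamma|_t=o(1)$. If not, $\gamma$ is an interior loop of $\omega$, and every curve homotopic to it intersects $V'$. The $1$-neighbourhood of $V'$ at time $t$ lies in $V'\cup\{d_\Sigma\le2\}$, and so has area at most $C$. Restricting the flat metric to this neighbourhood gives
$$\min\{|\gamma|_t,1\}^2\le C\,{\rm Ext}_t(\gamma)\le C\varepsilon_j.$$
Thus $|\partial\alpha|_t^2\le C\varepsilon_j$ on $\ell_j$, while $a(\alpha)\ge c$. If $c_1$ is small enough, $(\alpha,\ell_j)$ is ltd and $|\partial\alpha|_t\le1$ on $\ell_j$. Hence $|\partial\alpha|_0\le e^D$.
\end{proof}

\subsection{Strings of ltd's}\label{main}
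A \emph{$(G,\delta)$-string} on a geodesic segment $I$ is a finite sequence of ltd's $(\alpha_i,\ell_i)$, with each $\ell_i$ intersecting $I$, such that:
\begin{itemize}
\item $\ell_i$ ends before $\ell_{i+1}$ begins, and $\alpha_i$ meets $\alpha_{i+1}$;
\item every closed subinterval of $I$ of length $G$ intersects some $\ell_i$;
\item $a(\alpha_i)\ge\delta$ for all $i$.
\end{itemize}
The assertion of \cite[3.7]{R3} is that, for some fixed $G$, $\delta>0$ and $\nu_0$, every segment carries a $(G,\delta)$-string. Our result is as follows.

\begin{utheorem}
Let $\xi\ge2$. Fix $(\Delta,r,s,K_0)$ and any sufficiently small $\nu_0$. There are $C$ and $G_0$ such that the following hold for all $G\ge G_0$ and $0\le\delta\le1$.
\begin{enumerate}
\item Every geodesic segment of length at most $C^{-1}G/(\delta+e^{-G})$ carries a $(G,\delta)$-string in which any two of the $\alpha_i$ meet.
\item Some geodesic segment of length at most $CG/(\delta+e^{-G})$ carries no $(G,\delta)$-string. Here, if $(g,b)$ is $(0,5)$, $(1,2)$ or $(1,3)$, we assume that $\delta\le e^{-G}$.
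\item Divide any geodesic segment of length $nG$ into $n$ blocks of length $G$. In all but at most $C(\delta+e^{-G})n$ of the blocks one can choose an ltd of area at least $\delta$, in such a way that any two of the chosen ltd's meet.
\end{enumerate}
\end{utheorem}

A string restricts to a string on any subsegment. So (1) and (2) give the following.

\begin{corollary}
Let $\xi\ge2$. There is $C$ such that, for all large $T$, every segment of length $T$ carries a string with
$$G=\log T-\log\log T+C,\qquad\delta=e^{-C}\,\frac{\log T}{T},$$
and some segment of length $T$ carries no $(\log T-\log\log T-C,\,0)$-string.
\end{corollary}

Decreasing $\nu_0$ only enlarges the class of ltd's. So no choice of constants makes \cite[3.7]{R3} true when $\xi\ge2$. When $\xi=1$ it is true, by Lemma \ref{iso} with $W=S$, because every ltd then has area one.

\section{The proof of Theorem \ref{main}: existence of strings.}

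\subsection{Idea of the proof}
At each time we cover $S$ by boundedly many rectangles, called cells. If a later cell crosses an earlier one many times, we find an ltd which runs vertically across the earlier cell and horizontally across the later one (\ref{key}). Any two ltd's obtained in this way along the sequence of cells containing one point must meet. If there are only a few crossings over a time $G$, then the crossings have area $O(e^{-G})$, and we discard them. The sharp bound comes from arranging that only boundedly many sets are discarded in each time $G$ (\ref{construct}).

Until the end of \ref{construct} we assume that $q$ has no horizontal or vertical saddle connection.

\subsection{Cells}
All rectangles are open, have horizontal and vertical sides, and are immersed in $S\setminus\Sigma$. A \emph{cell at time $t$} is a rectangle which has two opposite corners in $\Sigma$, and which is contained in a rectangle that is a square at time $t$.

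By \cite[Proposition 2.1]{Gu}, the convex hulls of the singular points on the boundaries of the maximal squares decompose the surface into triangles and quadrilaterals. (The setting there is pseudo-Anosov, but the proof uses only our assumption on saddle connections.) The singular diagonal of a cell is a side or diagonal of one of these polygons. Also, a triangle is covered, up to a null set, by the rectangles spanned by its sides. So at each time there are at most $N$ cells, and they cover almost all of $S$.

Let $u$ and $v$ be cells at times $t\le t'$. A lift $\tilde v$ to the universal cover \emph{crosses} a lift $\tilde u$ if $\tilde u\cap\tilde v$ has the full height of $\tilde u$ and the full width of $\tilde v$. Such an intersection, up to deck transformations, is a \emph{crossing} of $u$ and $v$. We write $u\le v$ if there is one, and $X(u,v)\subset S$ for the union of the crossings. Crossing is reflexive and transitive. If $u\le v$, then every horizontal segment across $u$ contains one across $v$, and every vertical segment across $v$ contains one across $u$.

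The covering of one rectangle by three in the next proof is close to the flow graph of \cite{LMT}.

\begin{lemma}\label{itinerary}
For almost every $x\in S$ there are cells $u_t(x)$ at the times $t\ge0$, with lifts containing one lift of $x$, such that each of these lifts crosses all the earlier ones.
\end{lemma}
\begin{proof}
Start with any cell $u$ containing $x$ at time $0$, and keep it for as long as it is a cell. Up to reflection, its singular corners are $(0,y_1)$ and $(w,y_2)$, with $w>0$ and $y_1<y_2$. At the last time at which it is a cell, its maximal vertical extension is a square. There are singular points $(x_1,y_0)$ and $(x_2,y_3)$ in the interiors of the bottom and top of this square, with $y_0<y_1<y_2<y_3$. Consider the rectangles spanned by the pairs
$$(0,y_1),\,(x_2,y_3);\qquad(x_1,y_0),\,(x_2,y_3);\qquad(x_1,y_0),\,(w,y_2).$$
They cross $u$ and cover almost all of it. They are narrower than the square, so they are cells at this time and shortly afterwards. Replace $u$ by one which contains $x$, and repeat. Only finitely many cells occur in a bounded time, because their diagonals are saddle connections of bounded length.
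\end{proof}

\subsection{Plain cells}\label{plain}
For each cell $u$ at time $t$, fix a square $Q_u\supset u$ whose side $U$ equals the longer side of $u$. Put $M=\lceil40K_0\rceil$ and $m=(M+1)^2$. Call $u$ \emph{plain} if every subsquare of $Q_u$ of side $U/M$ is embedded. In that case $U\le M$, and $Q_u$ covers each point of $S$ at most $m$ times.

\emph{If $u$ is not plain, there is an ltd $(\gamma,[t-1,t+1])$ with $a(\gamma)\ge\mu(u)/2$, such that $R(\gamma)$ contains both a horizontal and a vertical segment across $u$.}

To see this, note that two points of a small subsquare are identified, by a local map $z\mapsto\pm z+z_0$. The identification extends to the convex set of all $z\in Q_u$ whose image lies in $Q_u$. The minus sign would give a fixed point, which is impossible for an immersion. So $Q_u$ overlaps itself by a translation $z_0$ with $|z_0|\le2U/M$. We take $z_0$ shortest in its direction.

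The lines in this direction close up. They fill $Q_u$ except for two opposite corner triangles, whose legs are at most $|z_0|$. So they lie in a cylinder $R(\gamma)$ of circumference $|z_0|$ and height at least $U/2$. Its modulus is at least $M/4\ge e^2K_0$, and its area is at least that of the two triangles. The singular corners of $u$ lie on opposite sides of $Q_u$, and hence one lies in each closed triangle. So the two midlines of $Q_u$ supply the required segments.

\begin{lemma}\label{key}
There are $c>0$ and integers $K$ and $D_1$ such that, if $u\le v$ are cells at integer times $t\le t'$, then at least one of the following holds.
\begin{itemize}
\item[(a)] Both cells are plain, and they have at most $K$ crossings.
\item[(b)] There are an integer $\sigma\in[t,t']$ and an ltd $(\alpha,\ell)$ with $\ell\subset[\sigma-D_1,\sigma+D_1]$ and $a(\alpha)\ge c\mu(X(u,v))$, such that $R(\alpha)$ contains a vertical segment across $u$ and a horizontal segment across $v$.
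\end{itemize}
\end{lemma}
\begin{proof}
If either cell is not plain, (b) follows from \ref{plain}. So suppose that both are plain and that there are more than $K$ crossings. We shall choose a large integer $A$, and then $K$ large in terms of $A$. Lengths are measured at time $0$ unless we say otherwise.

Let $h_0$ be the height of $Q_u$ and $w_0$ the width of $Q_v$. Let $H$ be the horizontal midline of $u$ and $V$ the vertical midline of $v$. These are embedded segments, with
$$|H|\le h_0e^{-2t},\qquad|V|\le w_0e^{2t'}.$$
Put $P=\#(H\cap V)$. Distinct crossings give distinct points of $H\cap V$. So $P>K$ and $\mu(X(u,v))\le Pw_0h_0$.

Suppose that a horizontal segment of length $L$ contains $n\ge4m$ points of $V$. The $n$ horizontal segments across $Q_v$ through these points cover a leaf segment of length at most $L+2w_0$, with multiplicity at most $m$. Hence
\begin{equation}\label{spacing}
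L\ge nw_0/2m.
\end{equation}
In the same way, a vertical segment containing $n\ge4m$ points of $H$ has length at least $nh_0/2m$.

\emph{Step 1: an interval in which $V$ is dense.} By \ref{facts}(c), applied to $V$, the $P-1$ intervals of $H$ between consecutive points of $V$ have at most $2N$ different lengths. If the greatest length occurs fewer than $A^{N+1}$ times, delete the intervals of that length. Pass to the remaining run of consecutive intervals with the most members, and repeat. Each step removes one of the lengths, and for large $K$ it divides the number of intervals by at most $2A^{N+1}$. So we reach a run of at least $(P-1)(2A^{N+1})^{-2N}$ intervals in which the greatest length $d$ occurs at least $A^{N+1}$ times. Let $J$ be the union of this run. Using (\ref{spacing}), we have
\begin{equation}\label{J}
w_0/2m\le d\le A^{-N-1}|J|,\qquad|J|\ge c(A)Pw_0.
\end{equation}

\emph{Step 2: a set of small perimeter.} There are at most $N$ bands over $J$. So there is $w=A^{-j}|J|$, with $0\le j\le N$, such that no band has width in $[w/A,w)$. Note that $d\le w/A$. Call a band \emph{wide} if its width is at least $w$. Let $W$ be the closure of the union of the wide bands, and let $h$ be their greatest height.

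The other bands occupy length at most $2Nw/A\le2N|J|/A$ on the two sides of $J$. The return map preserves length. So for large $A$ some vertical segment runs through $4m$ wide bands in succession. The vertical form of (\ref{spacing}) then gives $h\ge h_0/2m$.

The points of $V$ are at most $d$ apart along $J$. From each such point on an end of a wide band, with at most two exceptions, $V$ runs the whole height of the band. Hence $h\le|V|$, and every point of a wide band is within horizontal distance $4d$ of $V$.

Define $\tau$ and $p$ by $p=he^{-\tau}=(w/A)e^\tau$. For $A\ge2m$, the estimates above give
$$e^{2t}\le\frac{Ah}{|H|}\le e^{2\tau}\le\frac{|V|}{d}\le2me^{2t'}.$$
The boundary of $W$ has vertical length at most $2Nh$ and horizontal length at most $2Nw/A$. So its perimeter at time $\tau$ is at most $4Np$, whereas
$$\mu(W)\ge wh=Ap^2.$$

\emph{Step 3: the ltd.} For large $A$, Lemma \ref{iso} applies to $W$ at time $\tau$. It gives an ltd $(\alpha,\ell)$ with $\ell$ within a bounded distance of an integer $\sigma\in[t,t']$. By (\ref{J}),
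$$a(\alpha)\ge cwh\ge c'(A)Pw_0h_0\ge c'(A)\mu(X(u,v)).$$

For $x\in W$, consider the horizontal and vertical segments centred at $x$ which have half-length $(2m+4)p$ at time $\tau$. We have $h+h_0\le(2m+4)h$ and $4d+w_0\le(2m+4)w/A$. So for almost every $x\in W$ these two segments contain a vertical segment across $u$ and a horizontal segment across $v$. The set of $x$ for which one of them hits the frontier of $R(\alpha)$ has area at most
$$4(2m+4)p\,|\partial\alpha|_\tau\le4(2m+4)e^DA^{-1/2}\mu(W).$$
The constants of Lemma \ref{iso} do not depend on $A$. So for large $A$ this is less than $\mu(R(\alpha)\cap W)$, and for some such $x$ both segments lie in $R(\alpha)$.
\end{proof}

\subsection{Empty intervals}\label{empty}
From now on all cells are taken at nonnegative integer times. Let $u\le v$ be cells at times $t\le t'$. We say that $(u,v)$ \emph{carries} the ltd $(\alpha,\ell)$ \emph{at time} $\sigma$ if:
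\begin{itemize}
\item $\sigma$ is an integer in $[t,t']$, and $\ell\subset[\sigma-D_1,\sigma+D_1]$;
\item $a(\alpha)\ge\delta$;
\item $R(\alpha)$ contains a vertical segment across $u$ and a horizontal segment across $v$.
\end{itemize}
If $u'\le u\le v\le v'$, then whatever $(u,v)$ carries is also carried by $(u',v')$, at the same time. If $(u,v)$ carries $\alpha$, and $(u',v')$ carries $\alpha'$, and $v\le u'$, then $\alpha$ and $\alpha'$ meet. This follows from (\ref{meet}), since $R(\alpha)$ and $R(\alpha')$ contain a horizontal and a vertical segment across $u'$ respectively.

Call $[t,t']$ \emph{empty for $x$} if $(u_t(x),u_{t'}(x))$ carries nothing. Subintervals of empty intervals are empty.

\begin{lemma}\label{loss}
Fix integer times $\theta_0\le\dots\le\theta_k$ with $1\le k\le3$. The points $x$ for which every $[\theta_{j-1},\theta_j]$ is empty lie in a set of area at most $C(\delta+e^{-(\theta_k-\theta_0)})$.
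\end{lemma}
\begin{proof}
There are at most $N^4$ choices for the cells at these times. Fix one in which no consecutive pair carries anything. If some consecutive pair $(u,v)$ satisfies \ref{key}(b), the ltd given there has area less than $\delta$. Then $x\in X(u,v)$, and $\mu(X(u,v))\le\delta/c$.

Otherwise all the cells are plain and each consecutive pair has at most $K$ crossings. So there are at most $K^3$ configurations of the lifts in \ref{itinerary}, up to deck transformations. In each of them $x$ lies in a definite crossing of the first and last cells. At time $0$ this crossing has height at most $Me^{\theta_0}$ and width at most $Me^{-\theta_k}$.
\end{proof}

\subsection{Proof of (1) and (3): construction of the strings}\label{construct}
We begin with (3). In each block choose integers $t<t'$ with $t'-t\ge G-2D_1-2$, such that $[t-D_1,t'+D_1]$ lies in the interior of the block. By Lemma \ref{loss} and averaging, there is $x$ for which at most $C(\delta+e^{-G})n$ of the intervals $[t,t']$ are empty. The others carry ltd's, and these meet pairwise by \ref{empty}.

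For (1), let the segment be $[0,T]$. We may assume that $T\ge G$, since otherwise the empty string will do. Put $F=\lfloor G\rfloor-4D_1$, $n=\lceil T/F\rceil$ and $t_i=iF$.

A \emph{thread} to a cell $u$ consists of cells
$$v_1\le v_1'\le v_2\le v_2'\le\dots\le v_k\le v_k'\le u,$$
together with ltd's carried by the pairs $(v_j,v_j')$ at times $\sigma_j$, such that $\sigma_j-\sigma_{j-1}\le F$ for all $j$. Here $\sigma_0=0$, and $k=0$ is allowed. Let $f(u)$ be the greatest value of $\sigma_k$ over all threads to $u$. The point of this definition is that $f(u)$ depends only on the cell $u$.

Let $\Theta$ consist of the times $t_i$, for $0\le i\le n$, together with $f(u)+1$ and $f(u)+F$ for every cell $u$ at time $t_i$ with $f(u)\ge t_i-F$. Each $i$ contributes at most $2N+1$ times, all within $F$ of $t_i$. So there are at most $Cn$ sequences $\theta_0\le\dots\le\theta_k$ in $\Theta$ with $k\le3$ and $\theta_k-\theta_0=F-1$. With a suitable constant in (1), the bounds of Lemma \ref{loss} for these sequences add up to less than $1$. So we can fix $x$ such that
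\begin{equation}\label{good}
\begin{array}{c}\text{no interval of length $F-1$ is a union of three or fewer}\\ \text{consecutive empty intervals with ends in $\Theta$.}\end{array}
\end{equation}
We say that $[t,t']$ carries whatever $(u_t(x),u_{t'}(x))$ carries. Put $f_i=f(u_{t_i}(x))$, so that $f_i\le t_i$.

\emph{Claim.} For $0\le i\le n$ we have $f_i\ge t_i-F$. Moreover, if $f_i<t_i$, then $[f_i+1,t_i]$ is a union of at most two consecutive empty intervals with ends in $\Theta$.

This holds for $i=0$. Assume it for some $i<n$, and put $\theta=f_i+F$, which lies in $\Theta\cap[t_i,t_{i+1}]$. If $[t_i,\theta]$ were empty, then $[f_i+1,\theta]$ would contradict (\ref{good}). So $[t_i,\theta]$ carries an ltd.

Every ltd carried by $[t_i,\theta]$ has time at most $f_i+F$, and so can be appended to a thread which realises $f_i$. The longer thread ends at a time at least $t_i$. So every ltd carried by $[\theta,t_{i+1}]$ can be appended to it in turn. It follows that $f_{i+1}\ge t_i$, and that neither $[t_i,\theta]$ nor $[\theta,t_{i+1}]$ carries anything at a time later than $f_{i+1}$. So the parts of these two intervals which lie in $[f_{i+1}+1,t_{i+1}]$ are empty. This proves the claim.

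We therefore have a thread whose last time is at least $T-F$. Its ltd's meet pairwise, by \ref{empty}. Keep the first of them, and then repeatedly keep the first whose time exceeds that of the last one kept by more than $2D_1$. The intervals $\ell$ which remain are disjoint and in order, and every subinterval of $[0,T]$ of length $F+4D_1\le G$ intersects one of them. Discarding those which miss $[0,T]$ leaves the required string.

Finally we remove the assumption on saddle connections. Approximate $q$ by rotations $e^{i\phi}q$ which satisfy it. Rotation does not change $y_0$ or the regions $R(\alpha)$. For a fixed segment, the sequences found above have boundedly many terms. Their loops and boundary loops have bounded Poincar\'e length at $y_0$, by \ref{lengths}. The values of $\nu$ come from the finite list in \ref{iso}. So along a subsequence the loops and gaps, the values of $\nu$ and the times $\sigma$ are constant, and the intervals $\ell$ converge. The limit intervals are still disjoint, and all the other conditions are closed. \qed

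\section{The proof of Theorem \ref{main}: geodesics without strings.}\label{examples}

\subsection{Idea of the construction}
We build translation surfaces of genus two containing cylinders $C_1,\dots,C_n$, with $n$ even, in which consecutive cylinders are disjoint. Each $C_k$ has large modulus on an interval of time $I_k$, and consecutive intervals overlap by more than $G$. The areas of the odd cylinders decrease slowly from nearly $1$ to nearly $0$.

We first prescribe the areas and compute the core vectors which they require. A surface exists only if certain twists are integers, so we round the twists and check that little changes. The first example treats $\delta\le e^{-G}$, and is all that is needed to disprove \cite[3.7]{R3}. The second treats $\delta>e^{-G}$.

In this section $N$ is a large integer parameter, and $\asymp$ means equality up to an absolute constant factor. We write $(w,h)\times(w',h')=wh'-hw'$. The \emph{cylinder with core $v$ and crossing vector $x$} is the parallelogram spanned by $v$ and $x$, with its two $x$-sides glued. It has a marked vertex on each boundary circle, and it is unchanged if $x$ is replaced by $\pm x$ plus an integer multiple of $v$. All gluings are by translations.

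\subsection{The model sequences}\label{model}
Suppose that we are given $a_0,\dots,a_{n+1}\ge0$ and $p_0,\dots,p_n>0$, with $a_1,\dots,a_n>0$, such that each
$$e_k=(1-a_k-a_{k+1})/p_k$$
is a positive integer. Put $b_k=1-a_k$, $H_1=1$, and
$$H_{k+1}=\frac{b_kH_k}{p_{k-1}},\qquad W_k=\frac{p_k}{H_{k+1}},\qquad m_k=\frac{a_kb_k}{p_{k-1}p_k}.$$
Then $W_{k-1}H_{k+1}=b_k$ and $m_kW_kH_k=a_k$. Since $b_{k+1}=a_k+e_kp_k$ and $b_{k-1}=a_k+e_{k-1}p_{k-1}$, we obtain
\begin{equation}\label{ideal}
H_{k+2}=e_kH_{k+1}+m_kH_k,\qquad W_{k-2}=e_{k-1}W_{k-1}+m_kW_k.
\end{equation}
Put $t_k^-=\log(H_k/\sqrt{a_k})$ and $t_k^+=\log(\sqrt{a_k}/W_k)$. Then
\begin{equation}\label{times}
\begin{gathered}
t_k^+-t_k^-=\log m_k,\qquad t_k^+-t_{k+1}^-=\log\frac{\sqrt{a_ka_{k+1}}}{p_k},\\
t_{k+1}^--t_{k-1}^+=\log\frac{b_k}{\sqrt{a_{k-1}a_{k+1}}}\ge0.
\end{gathered}
\end{equation}
For a constant $B>0$, to be chosen in \ref{nostring}, let
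$$I_k=[t_k^-+B,\ t_k^+-B]\qquad(1\le k\le n).$$
Suppose that a cylinder has area $\asymp a_k$, and that the coordinates of its core are $\asymp W_k$ and $\asymp H_k$. Its modulus at time $t$ is then $\asymp(e^{2(t-t_k^+)}+e^{2(t_k^--t)})^{-1}$. So on $I_k$ its modulus is at least an absolute constant times $e^{2B}$.

\subsection{The first example}\label{first}
Let $n=2N-2$ and $\theta_j=\pi j/2N$, and put
$$a_{2j}=(1-N^{-2})\sin^2\theta_j,\qquad a_{2j-1}=(1-N^{-2})\cos^2\theta_j,\qquad p_k=1-a_k-a_{k+1}.$$
Then $e_k=1$ for all $k$. Also $a_0=a_{n+1}=0$, so that $H_2=H_1$ and $W_{n-1}=W_n$. For $1\le j\le N-1$ we have
$$p_{2j-1}=N^{-2},\qquad p_{2j-2}\asymp p_{2j}\asymp N^{-1}\sin2\theta_j,\qquad m_{2j-1}\asymp m_{2j}\asymp N^3\sin2\theta_j.$$
Moreover $\sqrt{a_ka_{k+1}}\asymp\sin2\theta_j\ge2/N$ for $k\in\{2j-1,2j\}$ with $k<n$. Hence
\begin{equation}\label{firstbounds}
cN^2\le m_k\le CN^3,\qquad t_k^+-t_{k+1}^-\ge\log N-C.
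\end{equation}

Define vectors $v_k=(w_k,h_k)$, for $-1\le k\le n+2$, by
\begin{equation}\label{rec}
v_{k+2}-v_{k+1}=\lfloor m_k\rfloor v_k+v_{k-1}-v_{k-2}\qquad(1\le k\le n).
\end{equation}
We solve forwards for the vertical coordinates and backwards for the horizontal ones, starting from
$$h_{-1}=h_0=0,\quad h_1=h_2=1,\qquad w_{n+2}=w_{n+1}=0,\quad w_n=w_{n-1}=W_n.$$
By induction the $h_k$ are nondecreasing integers, and $h_{k+2}=h_{k+1}+m_k'h_k$ with $|m_k'-m_k|\le1$. All the coefficients here and in (\ref{ideal}) are positive. So $h_k/H_k$ lies between $\prod_j(1-1/m_j)$ and $\prod_j(1+1/m_j)$. By (\ref{firstbounds}), both products are $1+O(1/N)$. In the same way the $w_k$ are nonincreasing integer multiples of $W_n$, and $w_k/W_k=1+O(1/N)$ for $1\le k\le n$.

For $1\le k\le n$, let $C_k$ be the cylinder with core $v_k$ and crossing vector $v_{k+2}-v_{k+1}$. By (\ref{rec}), $v_{k-1}-v_{k-2}$ is also a crossing vector. The area of $C_k$ is
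$$v_k\times(v_{k+2}-v_{k+1})=w_k(h_{k+2}-h_{k+1})+h_k(w_{k+1}-w_{k+2})=(m_k+O(1))w_kh_k,$$
which is positive and $\asymp a_k$. For $1\le k<n$, let $P_k$ be the parallelogram spanned by $v_k$ and $v_{k+1}$. Its area $v_k\times v_{k+1}$ is positive and at most $w_kh_{k+1}\le2p_k$. Glue $C_k$ to the two $v_k$-sides of $P_k$, and $C_{k+1}$ to the two $v_{k+1}$-sides. The result is a translation surface $Z_k$ of genus two, with one cone point and with area $\asymp1$.

\emph{All the $Z_k$ are the same surface $Z$.} For $k\le n-2$, slit the torus $\mathbb R^2/(\mathbb Zv_k+\mathbb Zv_{k+2})$ along the segment $[0,v_{k+1}]$. The positivity of the areas above says that $v_{k+1}$ lies inside the parallelogram spanned by $v_k$ and $v_{k+2}$. Cut along the closed geodesics in direction $v_k$ through the two ends of the slit. This gives $P_k$ and a cylinder with crossing vector $v_{k+2}-v_{k+1}$, which is $C_k$. Cutting in direction $v_{k+2}$ instead gives $P_{k+1}$ and a cylinder with crossing vector $v_{k+1}-v_k$, which is $C_{k+2}$. So both $Z_k$ and $Z_{k+1}$ are obtained by gluing $C_{k+1}$ into this slit.

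The complements of $C_1$ and $C_n$ in $Z$ are $P_1\cup C_2$ and $P_{n-1}\cup C_{n-1}$. Both have area $O(N^{-2})$. The hyperelliptic involution $\iota$ of $Z$ rotates each $P_k$ and each $C_k$ through $\pi$. The sphere $Z/\iota$ has five \emph{poles}, that is, points of cone angle $\pi$, and one other cone point.

\subsection{The second example}\label{second}
Here the area is carried across by a third cylinder, inserted along a diagonal of $P_k$. Let $L\ge N^2$ be an integer, let $n=2N-8$, and put
$$a_{2j}=\frac{j+1}N,\qquad a_{2j-1}=1-\frac{j+2}N,\qquad p_k=p=\frac1{NL}.$$
Then $e_k=L$ for odd $k$ and $e_k=2L$ for even $k$. For $1\le k\le n$ we have $a_k\ge2/N$ and $b_k\ge3/N$. Hence
\begin{equation}\label{secondbounds}
L^2\le m_k\le(NL)^2,\qquad t_k^+-t_{k+1}^-\ge\log L,
\end{equation}
and the ratios $H_{k+1}/H_k$ and $W_{k-1}/W_k$ are at least $3L$.

Let $\epsilon_k=(-1)^{k+1}$. We define vectors $v_1,\dots,v_n$ and $z_2,\dots,z_{n-1}$ by
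\begin{align}
(v_{k+2}-v_{k+1}-z_{k+1})+(v_{k-2}-v_{k-1}-z_{k-1})&=\lfloor m_k\rfloor v_k,\label{recC}\\
z_k+\epsilon_kz_{k+1}&=(e_k-1)(v_k+\epsilon_kv_{k+1}),\label{recD}
\end{align}
for $3\le k\le n-2$ and $2\le k\le n-2$ respectively. The \emph{model values} are $(W_k,H_k)$ for $v_k$, and $((e_k-1)W_k,(e_{k-1}-1)H_k)$ for $z_k$. Give the vertical coordinates of $v_1,\dots,v_4,z_2$ their model values and solve forwards. Give the horizontal coordinates of $v_{n-3},\dots,v_n,z_{n-1}$ their model values and solve backwards.

Write $h_k$ and $h_k'$ for the vertical coordinates of $v_k$ and $z_k$. As long as the earlier coordinates are within a factor $2$ of their model values, the equations give
$$h'_{k+1}=(e_k-1)h_{k+1}\,(1+O(1/L)),\qquad h_{k+2}=h_{k+1}+h'_{k+1}+(m_k+O(1))h_k.$$
Comparing with (\ref{ideal}), each step adds $O(1/L)$ to the relative error. The horizontal coordinates behave symmetrically. So every coordinate is $1+O(N/L)=1+O(1/N)$ times its model value.

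Let $C_k$ be the cylinder with core $v_k$ whose crossing vector is either of the brackets in (\ref{recC}). At least one of them is defined for each $k$, and they give the same cylinder when both are. As in \ref{first}, its area is $(m_k+O(1))w_kh_k\asymp a_k$.

Fix $2\le k\le n-1$. Temporarily divide horizontal coordinates by $W_{k-1}$ and vertical ones by $H_{k+1}$, and put $\kappa=p/b_k$. Up to factors $1+O(1/N)$ in each coordinate,
$$v_{k-1}=(1,O(\kappa/L)),\quad v_{k+1}=(O(\kappa/L),1),\quad v_k=(\kappa,\kappa),\quad v_k+z_k=(e_k\kappa,e_{k-1}\kappa),$$
and $e_k\kappa$ and $e_{k-1}\kappa$ are at most $2/3$. So the parallelogram $\Pi$ spanned by $v_k$ and $z_k$ lies in the one spanned by $v_{k-1}$ and $v_{k+1}$. Also $z_k$ is steeper than $v_k$ if $k$ is odd, and less steep if $k$ is even. Remove $\Pi$ from the torus $\mathbb R^2/(\mathbb Zv_{k-1}+\mathbb Zv_{k+1})$. Glue the two $z_k$-sides of the hole together, and glue $C_k$ to the two $v_k$-sides. Call the result $Z_k$.

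Cut the holed torus in direction $v_{k-1}$, through the vertices $0$ and $v_k+z_k$ of $\Pi$. This gives $C_{k-1}$ and a hexagon with sides $\pm v_{k-1},\pm v_k,\pm z_k$. The parallelogram between the two $z_k$-sides of the hexagon closes up to a cylinder with crossing vector $z_k$, and two triangles are left over. The core of this cylinder is $v_{k-1}-v_k$ if $z_k$ is steeper than $v_k$, and $v_{k-1}+v_k$ otherwise. So it is $v_{k-1}+\epsilon_{k-1}v_k$. Cutting in direction $v_{k+1}$ similarly gives $C_{k+1}$, two triangles, and a cylinder with core $v_k+\epsilon_kv_{k+1}$ and crossing vector $z_k$.

So $Z_k$ and $Z_{k+1}$ have a common description. Cut the parallelogram spanned by $v_k$ and $v_{k+1}$ into two triangles, along the diagonal $v_k+\epsilon_kv_{k+1}$. Join the three pairs of parallel sides by $C_k$, $C_{k+1}$ and a third cylinder. The third cylinder has crossing vector $z_k$ in $Z_k$ and $z_{k+1}$ in $Z_{k+1}$, and by (\ref{recD}) these give the same cylinder. So again all the $Z_k$ are one surface $Z$ of genus two, with area $\asymp1$.

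The complement of $C_k\cup C_{k+1}$ is one of the hexagons, and has area $O(e_kp)=O(1/N)$. Since $a_2=a_{n-1}=2/N$, the complements of $C_1$ and of $C_n$ also have area $O(1/N)$. The hyperelliptic involution $\iota$ exchanges the triangles and rotates each cylinder. The sphere $Z/\iota$ has six poles and one other cone point.

\subsection{Passing to $S$}
Put $e=1$ in the first example and $e=2$ in the second, so that $X=Z/\iota$ has $4+e$ poles. For $e=2$ we exclude the three surfaces listed in (2). Consider covers of $X$ which are branched only over its cone points, with the lifted flat structure. Call the preimages of the cone points \emph{special}. We need a cover of genus $g$ with at most $b$ poles and at least $b$ special points. Puncturing it at $b$ special points, including all the poles, and normalising the area, gives a quadratic differential on $S$.

Let $g=0$. If $b<4+2e$, take $X$ itself. Otherwise take the cyclic cover of degree $d=\lfloor b/(2+e)\rfloor$ branched over two poles. It has $(2+e)d$ poles and $d+2$ other special points.

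Let $g=1$. Take the double cover branched over four poles, followed by an unbranched cover of degree $d$. This is a torus $X_d$ with $2ed$ poles and $6d$ other special points. Take $d=\lfloor b/2e\rfloor$.

Let $g\ge2$. If $g=2$ and $b\le3$, take $Z$. Otherwise, for $d\ge\max\{1,\lfloor(g-1)/e\rfloor\}$, consider a double cover of $X_d$ branched over $2g-2$ special points, as many as possible of which are poles. It has $\max\{0,4ed-4g+4\}$ poles and at least ten other special points. The number of poles is at most $b$ for the least $d$, and it grows in steps of at most eight. Take the largest $d$ for which it is at most $b$.

In every case the degree of the cover depends only on $S$.

\subsection{Proof of (2): the parity of a string}\label{nostring}
Remove the middle circle from $C_k$. What remains projects to a cylinder in $X$, of half the modulus, which contains no cone point. Its preimage in $S$ is a union of flat cylinders. Let $\Gamma_k$ be the multicurve formed by their cores. The multicurves $\Gamma_k$ and $\Gamma_{k+1}$ have no loop in common, because $v_k$ and $v_{k+1}$ are not parallel.

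By \ref{model} and \ref{lengths}, we can choose $B$, depending only on $S$ and $\nu_0$, so that on $I_k$ the loops of $\Gamma_k$ have Poincar\'e length less than $\nu_0$, and are too short to be crossed by a loop of Poincar\'e length at most $\pi$. An ltd loop, and each boundary loop of an ltd gap, has Poincar\'e length at most $\pi$. An ltd gap has no interior loop shorter than $\nu_0$. So for every ltd $(\alpha,\ell)$ with $\ell\cap I_k\ne\emptyset$,
\begin{equation}\label{side}
\text{either $\alpha\in\Gamma_k$, or $\alpha$ meets no loop of $\Gamma_k$.}
\end{equation}
In the second case, by (\ref{meet}), the open set $R(\alpha)$ lies over the complement of the closure of $C_k/\iota$.

Let $C_*$ be a large constant. If $\delta\le e^{-G}$, use the first example with $N=\lceil C_*e^G\rceil$. If $\delta>e^{-G}$, use the second with $N=\lceil C_*/\delta\rceil$ and $L=N^2\lceil e^G\rceil$. By (\ref{times}), (\ref{firstbounds}) and (\ref{secondbounds}), consecutive intervals $I_k$ overlap by more than $G$, and nonconsecutive ones are disjoint. Both ends of $I_k$ increase with $k$; for the first and last intervals this uses $a_1>a_2$ and $a_n>a_{n-1}$. Our segment is $I=\bigcup_kI_k$. Its length is at most
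$$\sum_k\log m_k\le CNG\le\frac{CG}{\delta+e^{-G}}.$$

Let $(\alpha,\ell)$ be an ltd with $a(\alpha)\ge\delta$, and let $t\in\ell\cap I$. We claim:
\begin{itemize}
\item[(i)] if $t\in I_k\cap I_{k+1}$, then $\alpha\in\Gamma_k\cup\Gamma_{k+1}$;
\item[(ii)] if $t$ is within $G$ of the start of $I$ then $\alpha\in\Gamma_1$, and if $t$ is within $G$ of the end of $I$ then $\alpha\in\Gamma_n$.
\end{itemize}

In the second example, a failure of (i) or (ii) would give $a(\alpha)\le C/N<\delta$, by (\ref{side}) and the area bounds in \ref{second}. So both hold.

In the first example we do not use the bound $a(\alpha)\ge\delta$. If (i) fails, $R(\alpha)$ lies over the interior of $P_k/\iota$. That is, it lies in a union of discs, each with at most one cone point. Then \ref{facts}(a) gives $2\pi a(\alpha)\le|\partial\alpha|_t^2$, contrary to (\ref{dominant}).

For (ii), suppose that $t\in I_1$ and $\alpha\notin\Gamma_1$. Then $R(\alpha)$ lies over $(P_1\cup C_2)/\iota$, and $a(\alpha)\le CN^{-2}$. Since $h_1=h_2$, each horizontal segment across $P_1$ joins a $v_1$-side to a $v_2$-side. So every nonsingular horizontal leaf of $Z$ enters $C_1$. It follows that the frontier of $R(\alpha)$ contains a saddle connection which is not horizontal. All the $h_k$ are integers, so the vertical component of any segment joining fixed points of $\iota$ in $Z$ lies in $\frac12\mathbb Z$. Hence $|\partial\alpha|_t\ge ce^{-t}$, and (\ref{dominant}) gives $t\ge\log N-C$. But $I$ starts at $t_1^-+B=B+O(1)$. So for large $C_*$ the time $t$ is more than $G$ from the start of $I$. The other end is symmetric: use vertical leaves, the fact that $w_{n-1}=w_n=W_n$ and all $w_k\in W_n\mathbb Z$, and $t_n^+=-\log W_n+O(1)$. This proves the claim.

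For $t\in\ell\cap I_k$, define the \emph{parity} of $\alpha$ at $t$ to be that of $k$ if $\alpha\in\Gamma_k$, and that of $k+1$ otherwise. By (i), the two definitions agree on $I_k\cap I_{k+1}$. So the parity is constant on $\ell\cap I$.

Suppose now that $(\alpha_i,\ell_i)$ is a $(G,\delta)$-string on $I$. The end of $\ell_i$ and the start of $\ell_{i+1}$ lie in $I$ and are at most $G$ apart. The overlaps are longer than $G$, so these two times lie in a common interval $I_k$. Since $\alpha_i$ meets $\alpha_{i+1}$, (\ref{side}) shows that both or neither belong to $\Gamma_k$. So all members of the string have the same parity. But by (ii), some member is odd and some member is even. This contradiction completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{BCM}
\bibitem[BCM]{BCM} J. Brock, R. Canary and Y. Minsky, The classification of Kleinian surface groups, II: The Ending Lamination Conjecture, Ann. of Math. 176 (2012).
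\bibitem[Ga]{Ga} D. Gabai, Almost filling laminations and the connectivity of ending lamination space, Geom. Topol. 13 (2009).
\bibitem[Gu]{Gu} F. Gu\'eritaud, Veering triangulations and Cannon--Thurston maps, J. Topol. 9 (2016); arXiv:1506.03387.
\bibitem[LMT]{LMT} M. Landry, Y. Minsky and S. Taylor, Flows, growth rates, and the veering polynomial, Ergodic Theory Dynam. Systems 43 (2023).
\bibitem[LLR]{LLR} C. Leininger, A. Lenzhen and K. Rafi, Limit sets of Teichm\"uller geodesics with minimal non-uniquely ergodic vertical foliation, J. Reine Angew. Math. 737 (2018); arXiv:1312.2305.
\bibitem[Mk]{Mk} B. Maskit, Comparison of hyperbolic and extremal lengths, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985).
\bibitem[MS]{MS} H. Masur and J. Smillie, Hausdorff dimension of sets of nonergodic measured foliations, Ann. of Math. 134 (1991).
\bibitem[Mc]{Mc} C. McMullen, Teichm\"uller curves in genus two: discriminant and spin, Math. Ann. 333 (2005).
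\bibitem[Ra1]{Ra1} K. Rafi, A characterization of short curves of a Teichm\"uller geodesic, Geom. Topol. 9 (2005).
\bibitem[Ra2]{Ra2} K. Rafi, Thick-thin decomposition for quadratic differentials, Math. Res. Lett. 14 (2007).
\bibitem[Ra3]{Ra3} K. Rafi, Hyperbolicity in Teichm\"uller space, Geom. Topol. 18 (2014).
\bibitem[R1]{R1} M. Rees, Views of parameter space: Topographer and Resident, Ast\'erisque 288 (2003).
\bibitem[R2]{R2} M. Rees, The Ending Laminations Theorem direct from Teichm\"uller geodesics, arXiv:math/0404007.
\bibitem[R3]{R3} M. Rees, A connected string of long thick and dominants, arXiv:1209.3953.
\bibitem[St]{St} K. Strebel, Quadratic differentials, Springer, 1984.
\bibitem[Wo]{Wo} S. Wolpert, The length spectra as moduli for compact Riemann surfaces, Ann. of Math. 109 (1979).
\end{thebibliography}
\end{document}
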